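# A Short Proof of the Reduction from Finite-Monoid Affine ℤ-VASS to ℤ-VASS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blondin, Haase, Mazowiecki and Raskin showed that an affine ℤ-VASS whose matrices generate a finite monoid can be simulated by a ℤ-VASS with twice as many counters and a number of control-states linear in the size of the monoid. We give a simpler proof. Our ℤ-VASS runs forwards and stores a linear image of the simulated counters, so that its correctness is a single equality between reachability sets. We also show that the published bound on the constants of the ℤ-VASS lacks a factor linear in the dimension, which no construction with the stated number of control-states can avoid. Decidability, semilinearity and the PSPACE upper bound follow with this correction.

## 1. Introduction

A *vector addition system with states (VASS)* is a finite automaton whose transitions add constants to nonnegative counters. Reachability is decidable for VASS [May84], but it becomes undecidable once counters may be reset [AK76]. A common remedy is to let the counters range over the integers. This gives *ℤ-VASS*, which have an NP-complete reachability problem and semilinear reachability relations [HH14].

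Resets, transfers and copies are all updates of the form $\mathbf x\leftarrow\mathbf B\mathbf x+\mathbf b$. Allowing every such update gives *affine ℤ-VASS*, for which reachability is again undecidable. The main theorem of Blondin, Haase, Mazowiecki and Raskin [BHMR21, Theorem 3.1] says that if the matrices generate a finite monoid, then they can be eliminated in favour of additional control-states.

**Main contributions.** We give a short proof of this theorem. The original proof studies paths and has four steps:

1. It defines the matrix and the effect of a word of transitions, and characterizes runs in these terms.
2. It expands the effect into a sum weighted by the matrices of all suffixes.
3. It builds a ℤ-VASS that accumulates this sum backwards, and translates runs from the origin in both directions.
4. It builds a second ℤ-VASS from the first to handle arbitrary initial vectors.

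We study sets of configurations instead. Where the affine system holds $\mathbf x$, our ℤ-VASS holds $\mathbf A\mathbf x$ for a matrix $\mathbf A$ recorded in its control-state. The identity

$$\mathbf A(\mathbf B\mathbf x+\mathbf b)=(\mathbf A\mathbf B)\mathbf x+\mathbf A\mathbf b$$

says that the new image under $\mathbf A$ is the old image under $\mathbf A\mathbf B$ plus a constant. As images commute with unions, one induction gives both directions of the equivalence for every initial vector. We need no matrix of a word, no sum over suffixes, no reversal of runs and no intermediate system. The proof uses no external result, and the resulting ℤ-VASS is smaller.

One clause of the published statement needs a correction. Its bound on the constants is true when matrices are measured by their largest absolute row sum, and we prove it in that form. When they are measured by their largest entry, as in [BHMR21], a factor equal to the dimension must be added. We show that the statement is false without such a factor.

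**Related work.** The closest work is [BHMR21] and its conference version [BHM18]. The ingredients of our ℤ-VASS come from there: the product with the monoid, the vectors $\mathbf A\mathbf b$, and the loops that multiply a vector by a fixed matrix. We orient the product the other way and place the loops first. This is what makes the invariant above available, and our contribution is the resulting proof.

Guessing in advance which quantity will reach the output is also a known idea. Alur et al. use it to turn cost register automata with increments into single-valued weighted automata [ADD+13, Theorem 13 of the full version]. In our proof, the images $\mathbf A\mathbf x$ play the role of their registers. Finite matrix monoids were used earlier by Finkel and Leroux for loop acceleration [FL02]. Cadilhac, Finkel and McKenzie used them to remove the affine updates from deterministic affine Parikh automata [CFM12, CFM13], whose counters start at the origin. Later work has bounded the monoid itself [BHK+20, AGL+26]. We know of no shorter proof of the reduction in the literature.

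**Structure of the paper.** Section 2 fixes notation. Section 3 proves the theorem and then discusses the bound on the constants. Sections 4 and 5 derive semilinearity and the PSPACE upper bound, and are not needed for the theorem. Section 6 concludes.

## 2. Preliminaries

**General notation.** We write $\mathbf I$ for the identity matrix and $\mathbf e_1,\dots,\mathbf e_d$ for the unit vectors of $\mathbb Z^d$. For $X\subseteq\mathbb Z^d$, let $\mathbf AX=\{\mathbf A\mathbf x:\mathbf x\in X\}$ and $X+\mathbf b=\{\mathbf x+\mathbf b:\mathbf x\in X\}$.

The norm $\|\cdot\|$ of a vector or matrix is the largest absolute value of an entry. For a $d\times d$ matrix, let $\|\mathbf A\|_{\mathrm{row}}=\max_i\sum_j|\mathbf A_{ij}|$. Then

$$\|\mathbf A\mathbf b\|\le\|\mathbf A\|_{\mathrm{row}}\cdot\|\mathbf b\|\qquad\text{and}\qquad\|\mathbf A\|_{\mathrm{row}}\le d\cdot\|\mathbf A\|.$$

Both norms extend to finite sets by taking maxima.

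**Affine integer VASS.** An *affine ℤ-VASS* $\mathcal V=(d,Q,T)$ has a dimension $d\ge1$, a finite set $Q$ of *control-states* and a finite set $T\subseteq Q\times\mathbb Z^{d\times d}\times\mathbb Z^d\times Q$ of *transitions*. A transition $(r,\mathbf B,\mathbf b,s)$ leads from configuration $r(\mathbf x)$ to $s(\mathbf B\mathbf x+\mathbf b)$, for every $\mathbf x\in\mathbb Z^d$. A *run* is a sequence of such steps, and $\xrightarrow{*}$ denotes reachability by a possibly empty run.

Let $\|T\|$ be the least positive integer that bounds the norms of all matrices and vectors in $T$. Let $|\mathcal V|$ be the size of $\mathcal V$ with numbers in binary.

The *monoid* $\mathcal M$ of $\mathcal V$ consists of all products of matrices occurring in $T$, including the empty product $\mathbf I$. If $\mathcal M$ is finite, then $\mathcal V$ is an *afmp-ℤ-VASS*. If $\mathcal M=\{\mathbf I\}$, then $\mathcal V$ is a *ℤ-VASS*. In that case we write $r\xrightarrow{\mathbf c}s$ for the transition $(r,\mathbf I,\mathbf c,s)$, and the *effect* of a path is the sum of its vectors.

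## 3. From afmp-ℤ-VASS to ℤ-VASS

This section proves the following theorem.

**Theorem 3.1.** *Let $\mathcal V=(d,Q,T)$ be an afmp-ℤ-VASS with monoid $\mathcal M$, and let $p,q\in Q$. One can compute a ℤ-VASS $\mathcal V'=(2d,Q',T')$ and $p',q'\in Q'$ such that:*

- **(a)** $|Q'|=|\mathcal M|\cdot(|Q|+1)+1\le3\cdot|\mathcal M|\cdot|Q|$;
- **(b)** $|T'|\le|\mathcal M|\cdot(|T|+2d+2)\le4d\cdot|\mathcal M|\cdot(|Q|+|T|)$;
- **(c)** $\|T'\|\le\|\mathcal M\|_{\mathrm{row}}\cdot\|T\|\le d\cdot\|\mathcal M\|\cdot\|T\|$;
- **(d)** *for all $\mathbf u,\mathbf v\in\mathbb Z^d$, we have $p(\mathbf u)\xrightarrow{*}q(\mathbf v)$ in $\mathcal V$ if and only if $p'(\mathbf u,\mathbf 0)\xrightarrow{*}q'(\mathbf 0,\mathbf v)$ in $\mathcal V'$.*

**Corollary 3.2.** *Reachability is decidable for afmp-ℤ-VASS.*

*Proof.* Compute $\mathcal V'$ and use the decidability of reachability for ℤ-VASS [HH14]. ∎

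We first define $\mathcal V'$ and then identify its reachability sets. The comparison of (c) with the published bound comes after the proof.

### 3.1. The construction

Let $p'$ be a fresh control-state, let $Q'=\{p'\}\cup\mathcal M\cup(Q\times\mathcal M)$, and let $q'=(q,\mathbf I)$. For every $\mathbf A\in\mathcal M$, the set $T'$ contains the *loading transitions*

$$p'\xrightarrow{(\mathbf 0,\mathbf 0)}\mathbf A,\qquad\mathbf A\xrightarrow{\pm(-\mathbf e_i,\ \mathbf A\mathbf e_i)}\mathbf A\quad(1\le i\le d),\qquad\mathbf A\xrightarrow{(\mathbf 0,\mathbf 0)}(p,\mathbf A),$$

and the *simulating transitions*

$$(r,\mathbf A\mathbf B)\xrightarrow{(\mathbf 0,\ \mathbf A\mathbf b)}(s,\mathbf A)\qquad\text{for each }(r,\mathbf B,\mathbf b,s)\in T.$$

The configuration $(s,\mathbf A)(\mathbf 0,\mathbf A\mathbf x)$ is meant to represent $s(\mathbf x)$.

### 3.2. Reachability sets as linear images

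Fix $\mathbf u\in\mathbb Z^d$. For $n\ge0$, $s\in Q$ and $\mathbf A\in\mathcal M$, let

- $X_n(s)$ be the set of all $\mathbf x$ such that $\mathcal V$ has a run from $p(\mathbf u)$ to $s(\mathbf x)$ with exactly $n$ transitions;
- $Y_n(s,\mathbf A)$ be the set of all $\mathbf y$ such that $\mathcal V'$ has a run from $p'(\mathbf u,\mathbf 0)$ to $(s,\mathbf A)(\mathbf 0,\mathbf y)$ with exactly $n$ simulating transitions.

**Lemma 3.3.** *For all $n$, $s$ and $\mathbf A$, we have $Y_n(s,\mathbf A)=\mathbf AX_n(s)$.*

*Proof.* We use induction on $n$. For $n=0$, both sides are empty unless $s=p$. A run that loads into $(p,\mathbf A)$ passes through $\mathbf A$, where the loops can add exactly the vectors $(-\mathbf z,\mathbf A\mathbf z)$ with $\mathbf z\in\mathbb Z^d$. The first $d$ counters end at $\mathbf 0$ precisely when $\mathbf z=\mathbf u$. Hence $Y_0(p,\mathbf A)=\{\mathbf A\mathbf u\}=\mathbf AX_0(p)$.

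No loading transition can follow a simulating one. A run with $n+1$ simulating transitions therefore ends with one, and this transition leaves the first $d$ counters unchanged. Taking unions over the transitions $(r,\mathbf B,\mathbf b,s)\in T$ that enter $s$, we get

$$
\begin{aligned}
Y_{n+1}(s,\mathbf A)&=\bigcup\big(Y_n(r,\mathbf A\mathbf B)+\mathbf A\mathbf b\big)&&\text{(last transition in }\mathcal V')\\
&=\bigcup\mathbf A\big(\mathbf BX_n(r)+\mathbf b\big)&&\text{(induction hypothesis)}\\
&=\mathbf AX_{n+1}(s)&&\text{(last transition in }\mathcal V).\qquad∎
\end{aligned}
$$

*Proof of Theorem 3.1.* Lemma 3.3 gives $Y_n(q,\mathbf I)=X_n(q)$ for every $n$, and the union over $n$ is (d). Items (a) and (b) are read off the construction, using $d,|Q|,|\mathcal M|\ge1$. Item (c) holds because $\mathbf I$, $\mathbf e_i$, $\mathbf A\mathbf e_i$ and $\mathbf A\mathbf b$ all have norm at most $\|\mathcal M\|_{\mathrm{row}}\cdot\|T\|$. Finally, $\mathcal M$ is computed by closing $\{\mathbf I\}$ under multiplication by the matrices of $T$, which terminates since $\mathcal M$ is finite. ∎

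### 3.3. The bound on the constants

In place of (c), [BHMR21, Theorem 3.1] states $\|T'\|\le\|\mathcal M\|\cdot\|T\|$. Its proof implicitly uses $\|\mathbf A\mathbf b\|\le\|\mathbf A\|\cdot\|\mathbf b\|$, which fails for the largest-entry norm. The nonzero vectors of our $\mathcal V'$ are the same as in the construction given there, so our proof loses nothing. In fact, no construction satisfies the statement as printed.

**Proposition 3.4.** *For every $d\ge2$, there is an afmp-ℤ-VASS of dimension $d$ with $|Q|=|\mathcal M|=3$ and $\|\mathcal M\|=\|T\|=1$, and control-states $p,q$, such that every ℤ-VASS satisfying (d) has $(|Q'|-1)\cdot\|T'\|\ge d$.*

*Proof.* Let $\mathbf O$ be the zero matrix and $\mathbf 1$ the all-ones vector. Let $\mathbf C$ have ones in its first row and zeros elsewhere. Take $Q=\{p,r,q\}$ with the two transitions $(p,\mathbf O,\mathbf 1,r)$ and $(r,\mathbf C,\mathbf 0,q)$. Since $\mathbf C^2=\mathbf C$, we have $\mathcal M=\{\mathbf I,\mathbf O,\mathbf C\}$. Moreover, $p(\mathbf u)\xrightarrow{*}q(\mathbf v)$ if and only if $\mathbf v=d\,\mathbf e_1$.

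A ℤ-VASS satisfying (d) thus has a path from $p'$ to $q'$, and hence one with at most $|Q'|-1$ transitions. Let $(\mathbf x,\mathbf y)$ be its effect. The path is a run from $p'(-\mathbf x,\mathbf 0)$ to $q'(\mathbf 0,\mathbf y)$, so (d) forces $\mathbf y=d\,\mathbf e_1$. Therefore $d=\|\mathbf y\|\le(|Q'|-1)\cdot\|T'\|$. ∎

For this system, the bound $|Q'|\le3\cdot|\mathcal M|\cdot|Q|=27$ forces $\|T'\|\ge d/26$. The printed statement thus fails for $d\ge27$, and the factor $d$ in (c) is optimal up to a constant.

**Remark 3.5.** The printed bound on $\|T'\|$ can be met at the expense of (a). Split each simulating transition into a chain of $d$ transitions, the $i$-th of which adds $(\mathbf 0,\mathbf b(i)\cdot\mathbf A\mathbf e_i)$. This preserves (d) and gives $\|T'\|\le\|\mathcal M\|\cdot\|T\|$. It uses at most $(d-1)\cdot|\mathcal M|\cdot|T|$ further control-states, and still $|T'|\le4d\cdot|\mathcal M|\cdot(|Q|+|T|)$.

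## 4. Semilinearity of afmp-ℤ-VASS

The factor $d$ does not affect the semilinearity result [BHMR21, Theorem 4.1], which we derive as it is derived there.

**Theorem 4.1.** *Given an afmp-ℤ-VASS $\mathcal V$ and control-states $p,q$, one can compute an existential Presburger formula that defines $\{(\mathbf u,\mathbf v):p(\mathbf u)\xrightarrow{*}q(\mathbf v)\}$ and has size polynomial in $|\mathcal V|$, $|\mathcal M|$ and $\log\|\mathcal M\|$.*

*Proof.* For a ℤ-VASS and two of its control-states, one can compute an existential Presburger formula of polynomial size that defines reachability between them [HH14, Section 3]. Apply this to $\mathcal V'$, $p'$ and $q'$, and substitute $(\mathbf u,\mathbf 0)$ and $(\mathbf 0,\mathbf v)$ for the two counter vectors. Correctness is (d), and the size bound follows from (a)–(c). ∎

## 5. Complexity of reachability

The PSPACE upper bound [BHMR21, Theorem 5.1] can be obtained by guessing a run of $\mathcal V'$ one step at a time. For this we need a bound on shortest runs.

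We use the Steinitz lemma [GS80]: *for any norm on $\mathbb R^D$, finitely many vectors of norm at most $L$ with sum $\mathbf 0$ can be ordered so that every partial sum has norm at most $DL$.* The cycle removal below is standard, and the pigeonhole step follows Eisenbrand and Weismantel [EW20].

**Lemma 5.1.** *Suppose $r(\mathbf x)\xrightarrow{*}s(\mathbf y)$ in a ℤ-VASS of dimension $D$ with $k$ control-states and vectors of norm at most $N$. Let $L=\|\mathbf y-\mathbf x\|+k^2N$. Then a shortest such run has length at most $k^2+k(2DL+1)^D$.*

*Proof.* A path of length at least $k^2$ contains $k$ disjoint blocks of $k$ consecutive transitions. At most $k-1$ of its transitions enter a control-state not visited before, so some block has no such transition. That block contains a nonempty cycle of length at most $k$, and deleting this cycle preserves the set of visited control-states.

Repeat this on a shortest run. We obtain a path $\rho$ of length less than $k^2$ and deleted cycles with effects $\mathbf c_1,\dots,\mathbf c_m$. Since $\rho$ visits every control-state of the run, any subfamily of the cycles can be reinserted into it. By minimality, no nonempty subfamily of $\mathbf c_1,\dots,\mathbf c_m$ sums to $\mathbf 0$.

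Let $\mathbf c_0=-(\mathbf c_1+\dots+\mathbf c_m)$, which is the effect of $\rho$ plus $\mathbf x-\mathbf y$. All of $\mathbf c_0,\dots,\mathbf c_m$ have norm at most $L$. Order them by the Steinitz lemma. If two nonempty partial sums were equal, the family would split into two nonempty parts of sum $\mathbf 0$, one of which avoids $\mathbf c_0$. This is impossible, so $m+1\le(2DL+1)^D$. The run has length at most $k^2+km$. ∎

**Theorem 5.2.** *Reachability is in PSPACE for every class of afmp-ℤ-VASS in which $\log\|\mathcal M\|$ is bounded by a polynomial in $|\mathcal V|$.*

*Proof.* We have $|\mathcal M|\le(2\|\mathcal M\|+1)^{d^2}$. By Theorem 3.1 and Lemma 5.1, it suffices to search $\mathcal V'$ for a run of length at most $K$, where $K$ is exponential in the input size.

Start from $q'(\mathbf 0,\mathbf v)$. For at most $K$ steps, guess a transition entering the current control-state and undo it. Accept on reaching $p'(\mathbf u,\mathbf 0)$. The transitions entering $(s,\mathbf A)$ or $\mathbf A$ are computed from $\mathbf A$ and $T$, so $\mathcal M$ is never enumerated. The procedure stores a step counter, one control-state and $2d$ counters of absolute value at most $\|\mathbf v\|+K\cdot\|T'\|$. This takes polynomial space, and Savitch's theorem concludes the proof. ∎

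The hypothesis holds for permutation, transfer and copy ℤ-VASS, where $\|\mathcal M\|=1$. These three classes are PSPACE-hard by [BHMR21, Section 6]. More generally, Ait El Manssour et al. show that the entries of a finite monoid of rational matrices have bit-size polynomial in the dimension and the bit-size of the generators [AGL+26, Section 4]. With their result, Theorem 5.2 applies to all afmp-ℤ-VASS.

## 6. Conclusion

We have proved the reduction from afmp-ℤ-VASS to ℤ-VASS by one induction: the linear images of the reachability sets of $\mathcal V$ satisfy the same recurrence as the reachability sets of $\mathcal V'$. Finiteness of the monoid is used only to make $\mathcal V'$ finite and computable. The bounds on control-states and transitions improve on the published ones, and the corrected bound on the constants is tight up to a constant factor on the systems of Proposition 3.4. We have not revisited the hardness results of [BHMR21] or its results on infinite monoids.
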